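\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[UDS for Maps between Carnot Groups]{Universal Differentiability Sets for Lipschitz Maps between Carnot Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
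\keywords{Carnot group, Lipschitz map, Pansu's theorem, contact equation, universal differentiability set}

\begin{abstract}
We prove that Pansu's theorem has no converse for self-maps of a non-abelian Carnot group $\bbG$: there is a compact null set $N\subset\bbG$ which contains a point of Pansu differentiability of every Lipschitz map $f\colon\bbG\to\bbG$. No Euclidean space contains such a set. For several large classes of pairs of Carnot groups we show that a compact null set with this property exists exactly when the target is purely $r$-unrectifiable, where $r$ is the rank of the domain. For maps into the Heisenberg group $\bbH^n$ the condition is $n<r$.
\end{abstract}

\maketitle

\section{Introduction}

By Rademacher's theorem, a Lipschitz map $f\colon\bbR^n\to\bbR^m$ is differentiable outside a Lebesgue null set. Whether every null set is contained in such an exceptional set depends on the target. If $m\geq n$ it is. This is classical for $n=1$ \cite{Zah46}, is due to Alberti, Cs\"ornyei and Preiss for $n=2$ \cite{ACP10}, and was announced in general by Cs\"ornyei and Jones \cite{CJ}; see also \cite{Gas26} for recent progress on the structure of null sets. If $m<n$, some null set contains a point of differentiability of every Lipschitz map \cite{Pre90, PS15}. For $m=1$ that set can be compact and of dimension one \cite{DM11, DM12, DM16}.

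Pansu proved that Lipschitz maps $f\colon\bbG\to\bbM$ between Carnot groups are differentiable almost everywhere \cite{Pan89}, so the same question can be asked for each pair $(\bbG,\bbM)$. We call $N\subset\bbG$ a \emph{universal differentiability set (UDS) for maps into $\bbM$} if each Lipschitz map $f\colon\bbG\to\bbM$ is Pansu differentiable somewhere in $N$. For $\bbM=\bbR$, null UDS were constructed by Pinamonti and Speight in Heisenberg groups \cite{PS17}, by Le Donne, Pinamonti and Speight in groups of step 2 \cite{LPS19}, and by Pinamonti and Speight in a class containing the model filiform groups \cite{PS20}. For measures the answer does not depend on the target. De Philippis, Marchese, Merlo, Pinamonti and Rindler \cite{DMMPR25}, extending \cite{DR16}, showed that Pansu's theorem holds only for absolutely continuous measures.

This paper treats non-abelian targets. The basic case is $\bbM=\bbG$, and there the answer is the opposite of the Euclidean one.

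\begin{theorem}\label{selfmaps}
Let $\bbG$ be a non-abelian Carnot group. Then there is a compact set $N\subset\bbG$ of Haar measure zero which contains a point of Pansu differentiability of every Lipschitz map $f\colon\bbG\to\bbG$.
\end{theorem}

To state the general result, let $V_1$ and $W_1$ be the horizontal layers of $\bbG$ and $\bbM$, with dimensions (ranks) $r$ and $m$. A \emph{bracket form} is a skew form $\omega(a,b)=\alpha([a,b])$ on $W_1$, where $\alpha$ is a linear functional on the second layer of $\bbM$. Let $2\rho(\bbM)$ be the largest rank of a bracket form. Let $\iota(\bbM)$ be the largest dimension of a subspace of $W_1$ on which the bracket vanishes. Then $\iota(\bbM)\leq m-\rho(\bbM)$. By \cite{Mag04}, $\iota(\bbM)<r$ if and only if $\bbM$ is purely $r$-unrectifiable.

\begin{theorem}\label{main}
Let $\bbG$ and $\bbM$ be Carnot groups of ranks $r$ and $m$, of any steps. Suppose one of the following holds:
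\begin{itemize}
\item[(a)] $m-\rho(\bbM)<r$,
\item[(b)] no Lie algebra homomorphism maps $V_1$ injectively into $W_1$,
\item[(c)] $\iota(\bbM)=1<r$.
\end{itemize}
Then there is a compact null set $N\subset B(0,2)\subset\bbG$ such that every Lipschitz map $f\colon B(0,5)\to\bbM$ is Pansu differentiable at a point of $N$.
\end{theorem}

The statement is local because Lipschitz maps into $\bbM$ need not extend. Countably many translates and dilates of $N$ form a null set in which every Lipschitz map from an open subset of $\bbG$ into $\bbM$ has a dense set of differentiability points.

The point of Theorem \ref{main} is the range $m\geq r$, where it fails for abelian targets. Indeed, a duality argument based on \cite{DMMPR25} shows that there is no compact null UDS when $\iota(\bbM)\geq r$ (Proposition \ref{sharp}). This gives the exact threshold in many cases.

\begin{theorem}\label{threshold}
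Let $\bbG$ and $\bbM$ be Carnot groups of ranks $r$ and $m$. Suppose one of the following holds:
\begin{enumerate}
\item $m\leq r$,
\item $\bbG$ is abelian or has rank two,
\item $\bbM$ is a free Carnot group,
\item $\iota(\bbM)=m-\rho(\bbM)$.
\end{enumerate}
Then $\bbG$ contains a compact null UDS for maps into $\bbM$ if and only if $\iota(\bbM)<r$.
\end{theorem}

Condition (4) holds for Euclidean spaces, Heisenberg groups, groups of rank two and groups of unipotent upper triangular matrices, and it passes to products. For example, there is a compact null UDS for maps $\bbH^k\to\bbH^n$ exactly when $n<2k$.

The constructions in \cite{PS17, LPS19, PS20} follow Preiss \cite{Pre90} and look for an almost maximal derivative along a horizontal line. This requires differentiability of the distance, which can fail in every horizontal direction \cite{PS20}. Our starting point is instead an idea of Preiss and Speight \cite{PS15}: use a measure which is singular in just one direction $\nu$, and choose $\nu$ so that a convex function of the derivative is insensitive to this. For maps $\bbR^r\to\bbR^{r-1}$ one takes $\nu$ in the kernel of the derivative. When $m\geq r$ there need be no kernel, and we use the contact equation in its place.

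Section \ref{prelim} contains background. In Section \ref{waves} we show that, where a Lipschitz map is close to a homomorphism, the brackets of its horizontal derivatives are uncorrelated with plane waves up to a quadratic error (Proposition \ref{onescale}). In Section \ref{nullset} we define $N$ as a set on which certain lacunary cosine sums are unusually large.

In Section \ref{walk} we reach $N$ by a random walk which is weighted like a Riesz product. The walk is steered by an `admissible' function of the derivative. Each attempt to make a cosine sum large either succeeds or increases this function (Lemma \ref{attempt}). Convergence of the derivatives is forced by a nested sequence of slices. That device comes from variational principles and from strategies in the point-line game \cite{MZ06, DeM07}.

In Section \ref{algebra} we construct admissible functions and prove Theorems \ref{selfmaps} and \ref{main}. Under (a) we regard the derivative as a complex $(r-1)\times r$ matrix. It has a complex kernel, and the task is to find a convex function for which this kernel always looks almost real. Section \ref{converse} proves Theorem \ref{threshold}.

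Two questions remain open here. We do not know whether $\iota(\bbM)<r$ suffices for every pair of Carnot groups. We also obtain no bound on the dimension of $N$, so we do not know whether there is a one-dimensional UDS for maps $\bbH^1\to\bbH^1$.

\section{Preliminaries}\label{prelim}

\subsection{Carnot groups and Lipschitz maps}
We refer to \cite{BLU07} for the basic theory. Throughout, $\bbG$ and $\bbM$ are non-trivial Carnot groups with stratifications $V_1\oplus V_2\oplus\cdots$ and $W_1\oplus W_2\oplus\cdots$, represented in exponential coordinates. Inner products on $V_1$ and $W_1$ determine Carnot-Carath\'eodory distances $d$. We write $d(y)=d(0,y)$, $B(x,t)$ for closed balls, $\delta_t$ for dilations and $p$ for the projection onto the horizontal layer. The map $p$ is a $1$-Lipschitz homomorphism. Haar measure on $\bbG$ is Lebesgue measure, and $|B(x,t)|=t^Q|B(0,1)|$ with $Q$ the homogeneous dimension.

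Linear maps and bilinear forms carry the operator norm. For $w\in W_1$ and $\nu\in V_1$, $w\otimes\nu$ is the map $X\mapsto\langle\nu,X\rangle w$. Let $\cA$ be the compact set of linear maps $A\colon V_1\to W_1$ with $|A|\leq1$ which extend to Lie algebra homomorphisms. Unless we say otherwise, constants $C$ depend only on $\bbG$ and $\bbM$.

\begin{definition}
A map $f$ into $\bbM$, defined near $x\in\bbG$, is \emph{Pansu differentiable at $x$} if the maps $y\mapsto\delta_{1/t}(f(x)^{-1}f(x\delta_ty))$ converge locally uniformly, as $t\downarrow0$, to a homomorphism which commutes with dilations.
\end{definition}

Elements of $V_1$ act as left invariant vector fields, which are divergence free. If $u$ is Lipschitz with values in a Euclidean space, $Du(x)$ denotes the map $X\mapsto Xu(x)$ on $V_1$. Now let $f$ be a $1$-Lipschitz map from a ball in $\bbG$ into $\bbM$. Let $u=p\circ f$ and let $z$ be the $W_2$ component of $f$. By Pansu's theorem \cite{Pan89}, for almost every $x$ we have $Du(x)\in\cA$ and
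\begin{equation}\label{udiff}
u(xy)=u(x)+Du(x)p(y)+o(d(y)).
\end{equation}
The map $z$ is Lipschitz. Since $f$ sends horizontal lines to horizontal curves, the \emph{contact equation}
\begin{equation}\label{contact}
Xz=\tfrac12[u,Xu], \qquad X\in V_1,
\end{equation}
holds almost everywhere and in the sense of distributions.

\begin{lemma}\label{horizontalpart}
If $u(xy)=u(x)+Ap(y)+o(d(y))$ for some linear map $A$, then $f$ is Pansu differentiable at $x$.
\end{lemma}

\begin{proof}
The rescalings of $f$ at $x$ are $1$-Lipschitz and fix $0$. Any subsequential limit $g$ satisfies $p\circ g=A\circ p$. A horizontal curve is determined by its projection and its initial point, so $g(y\exp X)=g(y)\exp(AX)$ for $y\in\bbG$ and $X\in V_1$. Since $\exp V_1$ generates $\bbG$, this determines $g$ and shows that it is a homomorphism commuting with dilations.
\end{proof}

\subsection{Two estimates for horizontal derivatives}
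Put $\kappa=2Q+2$. If $g$ is Lipschitz on $\bbG$, Morrey's inequality \cite{HK00} bounds $(|g(xy)-g(x)|/d(y))^{Q+1}$ by a constant times the Hardy--Littlewood maximal function of $|Dg|^{Q+1}$ at $x$. The maximal operator is bounded on $L^2$, so
\begin{equation}\label{morrey}
\int_{\bbG}\Big(\sup_{y\neq0}\frac{|g(xy)-g(x)|}{d(y)}\Big)^{\kappa}dx\leq C\int_{\bbG}|Dg|^{\kappa}.
\end{equation}

The next lemma is a form of the known fact that $Dg$ controls half a derivative in the second layer; compare \cite{ANT13, LN14}.

\begin{lemma}\label{half}
Let $Z=[X,Y]$ for unit vectors $X,Y\in V_1$. Let $\xi$ be a smooth function of $p(x)$ with $|\xi|\leq1$. Then
\[\Big|\int_{\bbG}\xi\, g\,Zh\Big|\leq C\|Dg\|_2\|Dh\|_2\qquad\mbox{for }g,h\in C_c^\infty(\bbG).\]
\end{lemma}

\begin{proof}
The nonnegative sub-Laplacian $\mathcal L$ is essentially self-adjoint on $C_c^\infty(\bbG)$ and satisfies $\|Zg\|_2\leq C\|\mathcal Lg\|_2$ \cite{Fol75}. Regard $Z$ as the generator of the unitary group of right translations by $\exp(tZ)$. By Heinz's inequality \cite{Hei51}, an estimate $\|Sg\|\leq\|Tg\|$ between nonnegative self-adjoint operators passes to their square roots. Hence
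\[\||Z|^{1/2}g\|_2\leq C\|\mathcal L^{1/2}g\|_2\leq C\|Dg\|_2.\]
Multiplication by $\xi$ commutes with these translations, and therefore with $|Z|^{1/2}$. So the integral is at most $\|\xi|Z|^{1/2}g\|_2\||Z|^{1/2}h\|_2$ in absolute value.
\end{proof}

\section{Brackets of derivatives are uncorrelated with plane waves}\label{waves}

We write $\av F$ for the mean of $F$ over $B(0,1)$. Part (3) of the next proposition is the only place where the contact equation enters the estimates.

\begin{proposition}\label{onescale}
For every $\eps>0$ there are $\tau(\eps)>0$ and $\lambda(\eps)>0$ with the following property. Suppose:
\begin{itemize}
\item $f\colon B(0,3)\to\bbM$ is $1$-Lipschitz, $f(0)=0$ and $u=p\circ f$,
\item $A\in\cA$ and $v=u-A\circ p$ satisfies $\|v\|_\infty\leq\tau(\eps)$,
\item $\xi(x)=\cos(\lambda\langle\nu,p(x)\rangle+t)$, where $\nu\in V_1$, $|\nu|=1$, $\lambda\geq\lambda(\eps)$ and $t\in\bbR$.
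\end{itemize}
Then:
\begin{enumerate}
\item $|\av\xi|+|\av\xi^2-\frac12|+|\av Dv|\leq C\eps$,
\item $|\av(\xi Xv)|\leq C\eps$ for every unit vector $X\perp\nu$,
\item $|\av(\xi([Xu,Yu]-[AX,AY]))|\leq C\av|Dv|^2+C\eps$ for all unit $X,Y\in V_1$,
\item $\av(v^\sharp)^\kappa\leq C\av|Dv|^2+C\eps$, where $v^\sharp(x)=\sup_{0<d(y)\leq2}|v(xy)-v(x)|/d(y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a smooth function $0\leq\chi\leq1$, supported in the interior of $B(0,1)$, with $|B(0,1)\setminus\{\chi=1\}|\leq\eps$. Since $v$ is $2$-Lipschitz, all the integrands are bounded. Inserting a factor $\chi^2$ therefore changes each mean by at most $C\eps$. We write $o(1)$ for quantities which tend to zero as $\|v\|_\infty\to0$ and $\lambda\to\infty$, uniformly in the other data, with $\chi$ fixed.

By the Riemann--Lebesgue lemma, $\int\xi h$ and $\int(\xi^2-\frac12)h$ are $o(1)$, uniformly for $h$ in a compact subset of $L^1$. Integration by parts gives $\int\chi^2Dv=o(1)$. It also gives $\int\chi^2\xi Xv=o(1)$ when $X\perp\nu$, because then $X\xi=0$. This proves (1) and (2).

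For (3), let $Z=[X,Y]$ and $\varphi=\chi^2\xi$. Note that $Z\varphi=\xi Z(\chi^2)$. For Lipschitz maps $g,h$ into $W_1$ define
\[I(g,h)=\int\big([g,Yh]\,X\varphi-[g,Xh]\,Y\varphi\big).\]
Integration by parts gives
\begin{equation}\label{sym}
I(g,h)-I(h,g)=\int[g,h]\,Z\varphi
\end{equation}
and, when $h$ is smooth,
\begin{equation}\label{parts}
I(g,h)=-\int\varphi\big([Xg,Yh]+[Xh,Yg]+[g,Zh]\big).
\end{equation}
By \eqref{contact}, $I(u,u)=2\int z\,Z\varphi$. This is $o(1)$, since the possible functions $zZ(\chi^2)$ form a precompact set in $L^1$. Let $h=A\circ p$, so that $Zh=0$. Then $I(h,h)=o(1)$ by \eqref{parts}, and $I(h,v)=I(v,h)+o(1)$ by \eqref{sym}. Expanding $I(h+v,h+v)$ and using \eqref{parts} for $I(v,h)$, we get
\begin{equation}\label{linearized}
2\int\varphi\big([Xv,AY]+[AX,Yv]\big)=I(v,v)+o(1).
\end{equation}
If $v$ is smooth, then \eqref{parts} and $[v,v]=0$ give
\[I(v,v)=-2\int\varphi[Xv,Yv]-\int\xi\,[\chi v,Z(\chi v)].\]
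Hence $|I(v,v)|\leq C\int(\chi^2|Dv|^2+|D(\chi v)|^2)$ by Lemma \ref{half}. This bound extends to Lipschitz $v$ by mollification. Thus $|I(v,v)|\leq C\av|Dv|^2+o(1)$. Now (3) follows from \eqref{linearized} and the identity
\[[Xu,Yu]-[AX,AY]=[Xv,AY]+[AX,Yv]+[Xv,Yv].\]

For (4), let $g=\chi v$, extended by zero. If $\chi(x)=1$ and $d(y)\leq2$, then
\[|v(xy)-v(x)|\leq|g(xy)-g(x)|+\mathrm{Lip}(\chi)\|v\|_\infty d(y).\]
On $B(0,1)$ we have $|Dg|^\kappa\leq C|Dv|^2+o(1)$, so (4) follows from \eqref{morrey}.
\end{proof}

\section{The null set}\label{nullset}

Let $\mathcal F$ be the set of maps $p\circ f$, where $f\colon B(0,5)\to\bbM$ is $1$-Lipschitz and $f(0)=0$. It is compact in the uniform norm. This lets us choose scales which work for all maps at once.

\begin{lemma}\label{uniform}
Given $\tau,\sigma\in(0,1)$, there is $\sigma'>0$ such that for every $u\in\mathcal F$ one can find $s\in[\sigma',\sigma]$, $\tilde u\in\mathcal F$ and a Borel set $\Omega\subset B(0,2)$ with these properties:
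\begin{itemize}
\item $\|u-\tilde u\|_\infty\leq\tau s$ and $|B(0,2)\setminus\Omega|\leq\tau$,
\item if $x\in\Omega$, then $D\tilde u(x)\in\cA$ and $|u(xy)-u(x)-D\tilde u(x)p(y)|\leq3\tau s$ whenever $d(y)\leq3s$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $\tilde u\in\mathcal F$, \eqref{udiff} gives $s\leq\sigma$ and $\Omega$ with $|B(0,2)\setminus\Omega|\leq\tau$ such that the second property holds for $u=\tilde u$, with $\tau s$ in place of $3\tau s$. The same choices work whenever $\|u-\tilde u\|_\infty<\tau s$. Finitely many of these neighbourhoods cover $\mathcal F$.
\end{proof}

Choose a decreasing sequence $0<\tau_j\leq\min\{2^{-j},\tau(2^{-j})\}$ and put $\sigma_0=\lambda_0=1$. Given $\sigma_{j-1}$ and $\lambda_{j-1}$, apply Lemma \ref{uniform} with
\[\sigma=2^{-j}\min\{\sigma_{j-1},1/\lambda_{j-1}\},\qquad \tau=\tfrac16\tau_j\min\{1,|B(0,\sigma_{j-1})|\}.\]
Let $\sigma_j=\sigma'$ and choose an integer $\lambda_j\geq\max\{3\lambda_{j-1},\lambda(2^{-j})/\sigma_j\}$.

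Let $J_k=\{4^k,\ldots,4^{k+1}-1\}$. Let $\mathcal N_k$ be a $4^{-k}$-net in the unit sphere of $V_1$ with at most $C4^{k(r-1)}$ elements. Put $a=2\sqrt r$. The integer $k_0\geq1$ below will be fixed in Section \ref{walk}, independently of the Lipschitz map.

\begin{definition}\label{defN}
Let $N$ be the set of $x\in B(0,2)$ such that for every $k\geq k_0$ there are $j\in J_k$ and $\nu\in\mathcal N_k$ with
\[\sum_{i=j}^{j+k^2-1}\cos(\lambda_i\langle\nu,p(x)\rangle)\geq ak^{3/2}.\]
\end{definition}

\begin{lemma}\label{null}
The set $N$ is compact and has measure zero.
\end{lemma}

\begin{proof}
The condition for each $k$ defines a finite union of closed sets, so $N$ is compact. By convexity, $e^{t\cos\phi}\leq\cosh t+\sinh t\cos\phi$. Since the $\lambda_i$ are integers with $\lambda_{i+1}\geq3\lambda_i$, it follows that
\[\frac1{2\pi}\int_{-\pi}^{\pi}\exp\Big(t\sum_{i=j}^{j+k^2-1}\cos\lambda_is\Big)ds\leq(\cosh t)^{k^2}\leq e^{k^2t^2/2}.\]
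Take $t=a/\sqrt k$. By Markov's inequality and Fubini's theorem, each pair $(j,\nu)$ accounts for a subset of $B(0,2)$ of measure at most $Ce^{-a^2k/2}=Ce^{-2rk}$. There are at most $C4^{rk}$ pairs, and $4<e^2$.
\end{proof}

Now fix a $1$-Lipschitz map $f\colon B(0,5)\to\bbM$ with $f(0)=0$, and let $u=p\circ f$. Denote by $s_j,u_j,\Omega_j$ the objects given for $u$ by the $j$th application of Lemma \ref{uniform}. In particular,
\begin{equation}\label{scales}
s_j\leq2^{-j},\qquad s_{j+1}\leq s_j/2,\qquad \lambda_js_j\geq\lambda(2^{-j}),\qquad \lambda_js_{j+1}\leq2^{-j-1}.
\end{equation}

\begin{definition}
Let $j_0=4^{k_0}$. A \emph{chain} is a finite or infinite sequence $x_{j_0},x_{j_0+1},\ldots$ with $x_{j_0}\in B(0,1)$, $x_j\in\Omega_j$ and $d(x_j,x_{j+1})\leq s_j$. Along a chain we write $A_j=Du_j(x_j)\in\cA$ and
\[\beta_j=\sup_{d(y)\leq2s_j}\frac{|u(x_{j+1}y)-u(x_{j+1})-A_jp(y)|}{\max\{d(y),s_{j+1}\}}\leq2.\]
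A chain is \emph{$k$-successful} if there are $j\in J_k$ and $\nu\in\mathcal N_k$ such that $x_{j+k^2}$ is defined and
\begin{equation}\label{success}
\sum_{i=j}^{j+k^2-1}\cos(\lambda_i\langle\nu,p(x_{i+1})\rangle)\geq2ak^{3/2}.
\end{equation}
\end{definition}

Note that $B(x_j,s_j)\subset B(0,2)$ along any chain. Testing $\beta_j$ and the estimate in Lemma \ref{uniform} with $y=\exp(s_{j+1}X)$, $|X|=1$, gives
\begin{equation}\label{smallsteps}
|A_{j+1}-A_j|\leq\beta_j+2^{-j}.
\end{equation}

\begin{lemma}\label{goodchain}
Suppose an infinite chain is $k$-successful for every $k\geq k_0$, that $\beta_j\to0$ and that $A_j$ converges. Then $x=\lim x_j$ belongs to $N$ and $f$ is Pansu differentiable at $x$.
\end{lemma}

\begin{proof}
By \eqref{scales}, $d(x,x_{i+1})\leq2s_{i+1}\leq2^{-i}/\lambda_i$. Replacing each $x_{i+1}$ by $x$ changes the sum in \eqref{success} by at most $1$, so $x\in N$.

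Given $y\neq x$ close to $x$, choose $j$ with $s_{j+1}<d(x,y)\leq s_j$. Both $x$ and $y$ lie within distance $\min\{2s_j,3d(x,y)\}$ of $x_{j+1}$. Hence
\[|u(y)-u(x)-A_jp(x^{-1}y)|\leq6\beta_jd(x,y),\]
and Lemma \ref{horizontalpart} applies with $A=\lim A_j$.
\end{proof}

\section{Admissible functions give points of differentiability}\label{walk}

By Proposition \ref{onescale}, a plane wave in direction $\nu$ does not see derivatives in directions orthogonal to $\nu$, and it sees brackets of derivatives only to second order. We will use functions which can be touched from below by such quantities. Put $c_0=2^{-17}/r$.

\begin{definition}\label{admissible}
An $L$-Lipschitz function $\Phi\colon\cA\to\bbR$ is \emph{$L$-admissible} if for every $A\in\cA$ there are a unit vector $\nu\in V_1$, a linear functional $\ell$ and quadratic forms $\Lambda,q$ on $\mathrm{Hom}(V_1,W_1)$ such that:
\begin{enumerate}
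\item $|\ell|\leq L$ and $\ell(w\otimes\nu)=0$ for all $w\in W_1$,
\item $\Lambda(B)=\omega(BY,BX)$ for some bracket form $\omega$ and $X,Y\in V_1$ with $|\omega||X||Y|\leq L$,
\item $L^{-1}|B|^2\leq q(B)\leq L|B|^2$ and $|\Lambda(B)|\leq c_0q(B)$ for all $B$,
\item $\Phi(B)-\Phi(A)\geq\ell(B-A)+\Lambda(B)-\Lambda(A)+q(B-A)$ for all $B\in\cA$.
\end{enumerate}
A nonempty family $\mathcal P$ of such functions is \emph{separating} if, for every nonempty compact $K\subset\cA\times\bbR$, the following set is uniformly dense in $\mathcal P$: the set of $\Phi\in\mathcal P$ for which $(A,t)\mapsto\Phi(A)-t$ has at most $2^r$ maximum points on $K$.
\end{definition}

\begin{proposition}\label{criterion}
Suppose there is a separating family of $L$-admissible functions. If $k_0$ is large enough in terms of $\bbG$, $\bbM$ and $L$, then every Lipschitz map $f\colon B(0,5)\to\bbM$ is Pansu differentiable at a point of $N$.
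\end{proposition}

The rest of this section proves Proposition \ref{criterion}. After a translation and a dilation in $\bbM$, we may assume that $f$ is as in Section \ref{nullset}. Constants may now also depend on $L$, and $k_0$ is taken large compared with them. We begin with a single random step.

\begin{lemma}\label{onestep}
There are constants $b_0,\gamma\in(0,1/2]$ with the following property. Let $\nu,\ell,\Lambda,q$ satisfy (1)--(3) of Definition \ref{admissible} and let $0\leq b\leq b_0$. Extend a chain ending at $x_j$ by a random point $x_{j+1}\in\Omega_{j+1}\cap B(x_j,s_j)$ with density proportional to $1+b\xi$, where $\xi=\cos(\lambda_j\langle\nu,p(x_{j+1})\rangle)$. Put $\Delta=A_{j+1}-A_j$. Then, for every fixed $D\in\mathrm{Hom}(V_1,W_1)$ with $|D|\leq2$,
\begin{align}
\bbE\xi&\geq b/2-C2^{-j},\label{e1}\\
\gamma\,\bbE\beta_j^\kappa&\leq c_0\bbE q(\Delta)+C2^{-j},\label{e2}\\
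\bbE\big(\ell(\Delta)+\Lambda(A_{j+1})-\Lambda(A_j)\big)&\geq-3c_0\bbE q(\Delta)-C2^{-j},\label{e3}\\
\bbE q(D+\Delta)-q(D)&\geq\tfrac12\bbE q(\Delta)-4b^2q(D)-C2^{-j}.\label{e4}
\end{align}
\end{lemma}

\begin{proof}
Consider the rescaled map $y\mapsto(u_{j+1}(x_j\delta_{s_j}y)-u_{j+1}(x_j))/s_j$ on $B(0,3)$. It is the horizontal part of a $1$-Lipschitz map which fixes $0$. It differs from $A_j\circ p$ by at most $\tau_j/2+\tau_j/3$. So Proposition \ref{onescale} applies to it, with $\eps=2^{-j}$, $A=A_j$ and $\lambda=\lambda_js_j$. If $x_{j+1}=x_j\delta_{s_j}y$, then $\Delta=Dv(y)$ and $\beta_j\leq v^\sharp(y)+2^{-j}$.

In the rest of the proof we omit additive errors $C2^{-j}$. The complement of $\Omega_{j+1}$ has relative measure at most $2^{-j}$ in $B(x_j,s_j)$. Hence $\bbE F=\av((1+b\xi)F)$ for each of the bounded quantities $F$ involved. In particular, $\av q(\Delta)\leq2\bbE q(\Delta)$.

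Parts (1) and (4) of Proposition \ref{onescale} give \eqref{e1} and, for small $\gamma$, \eqref{e2}. The value $\ell(\Delta)$ depends only on the restriction of $\Delta$ to $\nu^\perp$, so parts (1) and (2) give $\bbE\ell(\Delta)=0$. The difference $\Lambda(A_{j+1})-\Lambda(A_j)$ is $\Lambda(\Delta)$ plus a linear function of $\Delta$. So parts (1) and (3) give
\[\bbE(\Lambda(A_{j+1})-\Lambda(A_j))\geq\av\Lambda(\Delta)-Cb\av|\Delta|^2\geq-(2c_0+Cb)\bbE q(\Delta).\]
This proves \eqref{e3} if $b_0$ is small. Finally, write $q(\cdot,\cdot)$ for the inner product of $q$. Since $\av\Delta=0$,
\[|\bbE q(D,\Delta)|\leq b\,q(D)^{1/2}\av\big(q(\Delta)^{1/2}\big)\leq2b^2q(D)+\tfrac18\av q(\Delta)\leq2b^2q(D)+\tfrac14\bbE q(\Delta).\]
This gives \eqref{e4}.
\end{proof}

We next take $k^2$ steps with the same $\nu$. The derivative can drift during these steps, and the loss in \eqref{e3} accumulates. A Gronwall argument shows that a large drift forces a gain in $\Phi$. This is where $c_0$ has to be small.

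\begin{lemma}\label{attempt}
Let $\Phi$ be $L$-admissible and let a chain end at $x_j$, where $j\in J_k$. Put $\eta=2^{-k}$. For an extension of the chain write
\[S_t=\sum_{i=j}^{j+t-1}\beta_i^\kappa,\qquad R_t=|A_{j+t}-A_j|^2+S_t.\]
Then there is an extension by $T$ steps, $1\leq T\leq k^2$, such that $R_t\leq\eta^{1/4}$ for $t<T$ and one of the following holds:
\begin{itemize}
\item[(G)] $\Phi(A_{j+T})-\Phi(A_j)-\gamma S_T\geq\eta/2$,
\item[(S)] $R_T\leq\eta^{1/4}$ and the extended chain is $k$-successful.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\nu',\ell',\Lambda,q$ from Definition \ref{admissible} at $A=A_j$. Choose $\nu\in\mathcal N_k$ with $|\nu-\nu'|\leq4^{-k}$ and put $\ell(B)=\ell'(B-(B\nu)\otimes\nu)$. Then $\nu,\ell,\Lambda,q$ satisfy (1)--(3), and they satisfy (4) with an additive error $C4^{-k}$.

Let $n=k^2$ and $b=8a/\sqrt k\leq b_0$. Extend the chain by $n$ random steps as in Lemma \ref{onestep}. Let $\mathcal T$ be the first $t\leq n$ with $R_t>\eta^{1/4}$, or $\infty$ if there is none. Write $t'=\min\{t,\mathcal T\}$ and define, for $0\leq t\leq n$,
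\begin{gather*}
v_t=\bbE q(A_{j+t'}-A_j),\qquad e_t=\bbE\sum_{i<t'}q(A_{j+i+1}-A_{j+i}),\\
g_t=\bbE\big(\Phi(A_{j+t'})-\Phi(A_j)-\gamma S_{t'}\big).
\end{gather*}
We apply Lemma \ref{onestep} conditionally at each step before time $t'$. The errors sum to at most $C4^{-k}$, since $j\geq4^k$. From \eqref{e4}, with $D=A_{j+i}-A_j$, we get
\begin{equation}\label{energy}
e_t\leq2v_t+8b^2\sum_{i<t}v_i+C4^{-k}.
\end{equation}
Property (4), \eqref{e2} and \eqref{e3} give $g_t\geq v_t-4c_0e_t-C4^{-k}$. Hence
\begin{equation}\label{gain}
g_t\geq(1-8c_0)v_t-32c_0b^2\sum_{i<t}v_i-C4^{-k}.
\end{equation}
Put $h=128c_0b^2$. Our choices of $a$ and $c_0$ give $hn=k/4$.

\emph{Case 1: $v_t>\eta(1+h)^t$ for some $t\leq n$.} Take the least such $t$. Then $t\geq1$ and $\sum_{i<t}v_i\leq\eta(1+h)^t/h<v_t/h$. By \eqref{gain},
\[g_t\geq(\tfrac34-8c_0)v_t-C4^{-k}\geq\eta/2.\]
So some outcome satisfies (G) with $T=t'$.

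\emph{Case 2: $v_t\leq\eta(1+h)^t$ for all $t\leq n$.} Then $v_t\leq\eta e^{k/4}\leq\eta^{1/2}$. Since $b^2n\leq Ck$, \eqref{energy} gives $e_n\leq Ck\eta^{1/2}$. Using \eqref{e2} we get $\bbE R_{n'}\leq Ck\eta^{1/2}$. Thus the event $\mathcal T\leq n$ has probability at most $Ck\eta^{1/4}$.

By \eqref{e1}, the conditional expectations of the $n$ cosines in \eqref{success} sum to at least $nb/2-1\geq3ak^{3/2}$. Subtracting them from the cosines leaves a sum of martingale differences with variance at most $n$. By Chebyshev's inequality, \eqref{success} fails with probability at most $1/k$. So some outcome has $\mathcal T=\infty$ and satisfies \eqref{success}. This is (S) with $T=n$.
\end{proof}

We now penalize a chain for its oscillation and for its delay in succeeding. For $j\in J_k$, let $\pi_j=0$ if $(x_{j_0},\ldots,x_j)$ is $k$-successful, and $\pi_j=3^{-k}$ otherwise. Put
\[\Pi_t=\sum_{j_0\leq j<t}(\gamma\beta_j^\kappa+\pi_j),\qquad V_t(\Phi)=\Phi(A_t)-\Pi_t.\]
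These depend only on $x_{j_0},\ldots,x_t$.

\begin{lemma}\label{extension}
Let $\Phi$ be $L$-admissible. Every chain ending at $x_j$, with $j\in J_k$, has an infinite extension such that $V_t(\Phi)\geq V_j(\Phi)-C2^{-k/8}$ for all $t\geq j$.
\end{lemma}

\begin{proof}
Suppose the chain has been extended up to an index $i\in J_l$. If it is $l$-successful, take one step as in Lemma \ref{onestep}, with $b=0$ and the data of Definition \ref{admissible} at $A_i$. By property (4), \eqref{e2} and \eqref{e3}, some outcome decreases $V$ by at most $C2^{-i}$.

If it is not $l$-successful, extend it by Lemma \ref{attempt}. The new terms $\pi_t$ add up to at most $l^23^{-l}\leq2^{-l}/2$. In case (G), therefore, $V$ does not decrease. In case (S), $V$ decreases by at most $C2^{-l/8}$, and this case occurs at most once for each $l$. In both cases the intermediate values of $V$ are at least $V_i-C2^{-l/8}$. Repeating these operations and summing the losses proves the lemma.
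\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
We construct functions $\Phi_n$ in the family, numbers $h_n\in\bbR$ and $\eps_n>0$, and finite chains $c_n$ ending at indices $j_n$, such that
\begin{equation}\label{induction}
\mbox{$c_n$ has an infinite extension with $V_t(\Phi_n)\geq h_n-\eps_n/4$ for all $t\geq j_n$.}
\end{equation}
Start with any $\Phi_0$, any one-point chain $c_0$, $h_0=\Phi_0(A_{j_0})$ and $\eps_0=1$. Then \eqref{induction} holds by Lemma \ref{extension}.

Given the data at stage $n$, let $\mathcal C_n$ be the set of infinite extensions of $c_n$ with $V_t(\Phi_n)\geq h_n-\eps_n$ for all $t\geq j_n$. Let $K_n$ be the set of limits of pairs $(A_t,\Pi_t)$ as $t\to\infty$ along a subsequence, where the chain may vary within $\mathcal C_n$. This set is compact and nonempty. Make the following choices in order.
\begin{itemize}
\item Choose $\Phi_{n+1}$ with $\|\Phi_{n+1}-\Phi_n\|_\infty\leq\eps_n/8$ such that $\Phi_{n+1}(A)-t$ has at most $2^r$ maximum points on $K_n$. Let $h_{n+1}$ be the maximum. By \eqref{induction}, $h_{n+1}\geq h_n-3\eps_n/8$.
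\item Choose $\eps_{n+1}\leq\eps_n/2$ so that every $(A,t)\in K_n$ with $\Phi_{n+1}(A)-t\geq h_{n+1}-\eps_{n+1}$ lies within $2^{-n}$ of a maximum point.
\item Choose a chain in $\mathcal C_n$ and $j_{n+1}>j_n$ with $V_{j_{n+1}}(\Phi_{n+1})\geq h_{n+1}-\eps_{n+1}/8$. Take $j_{n+1}$ so large that the loss in Lemma \ref{extension} is at most $\eps_{n+1}/8$. Let $c_{n+1}$ be this chain, cut off at $j_{n+1}$.
\end{itemize}
Then \eqref{induction} holds at stage $n+1$. Moreover $\mathcal C_{n+1}\subset\mathcal C_n$, because
\[h_{n+1}-\eps_{n+1}-\eps_n/8\geq h_n-\eps_n.\]
Membership of $\mathcal C_n$ is a condition on finite initial segments. So the union of the chains $c_n$ belongs to every $\mathcal C_n$. We check that it satisfies the hypotheses of Lemma \ref{goodchain}.

Since it belongs to $\mathcal C_0$, we have $\Pi_t\leq2L+1$ for all $t$. Hence $\beta_j\to0$. If the chain were not $k$-successful for some $k\geq k_0$, the block $J_k$ would contribute at least $(4/3)^k>2L+1$ to the penalty, which is impossible.

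If $A$ is a limit point of $A_j$, then $(A,\lim\Pi_t)$ belongs to $K_n$ and satisfies the inequality in the second choice above. So for every $n$ the limit points of $A_j$ are covered by $2^r$ balls of radius $2^{-n}$. There are therefore only finitely many of them. By \eqref{smallsteps}, $|A_{j+1}-A_j|\to0$, so $A_j$ converges.
\end{proof}

\section{Construction of admissible functions}\label{algebra}

This section is finite dimensional. Let $\bbK$ be $\bbR$ or $\bbC$. We identify $V_1$ with $\bbR^r$, and real linear maps $\bbR^r\to\bbK^n$ with matrices in $\bbK^{n\times r}$. The next lemma gives a convex function whose supporting quadratic forms select a basis adapted to the matrix, in the manner of column pivoting in the QR factorization \cite{BG65}.

\begin{lemma}\label{pivot}
Let $0<\eps<1/4$. There are $\Theta=\diag(\theta_1,\ldots,\theta_r)$, with $\theta_1=1$ and $0<\theta_{i+1}\leq\eps^2\theta_i$, and a nonempty compact set $\mathcal M$ of Hermitian matrices in $\bbK^{r\times r}$ with the following property. Let $B\in\bbK^{n\times r}$ and let $M$ maximize $\tr(BMB^*)$ over $\mathcal M$. Then, in a suitable orthonormal basis of $\bbR^r$:
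\begin{enumerate}
\item $(1-\eps)\Theta\leq M\leq(1+\eps)\Theta$,
\item $d_{ij}\leq2d_{ii}$ for $i\leq j$, where $d_{ij}$ is the distance from the $j$th column of $B$ to the $\bbK$-span of the first $i-1$ columns.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r=1$ take $\mathcal M=\{1\}$. For $r>1$ let $\Theta',\mathcal M'$ be given for $r-1$ and $\eps/3$. Taking $B=0$ shows that $0<M'\leq2I$ for every $M'\in\mathcal M'$. For such $M'$, and a row vector $z\in\bbK^{r-1}$ with entries of modulus at most $2$, put $E=3I-M'$ and
\[M(z,M')=\begin{pmatrix}1-\theta zEz^*&\theta zE\\ \theta Ez^*&\theta M'\end{pmatrix}.\]
Here $0<\theta\leq\eps^2$ is so small that $M(z,M')$ always lies between $(1\pm\eps/3)\diag(1,\theta M')$. Let $\Theta=\diag(1,\theta\Theta')$ and let $\mathcal M$ consist of all real orthogonal conjugates of these matrices.

Let $M$ be a maximizer for $B$. Use a basis in which $M=M(z,M')$, and write $B=(b,B')$ with $b$ the first column. Then
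\begin{equation}\label{schur}
\tr(BMB^*)=|b|^2+3\theta\tr(B'B'^*)-\theta\tr\big((B'-bz)E(B'-bz)^*\big).
\end{equation}
If $B=0$, the conclusion follows at once from the inductive hypothesis. Otherwise let $\|B\|$ be the maximum of $|BX|$ over real unit vectors $X$. The value \eqref{schur} differs from $|b|^2$ by at most $C\theta\|B\|^2$. Maximality over the choice of basis therefore gives $|b|\geq\|B\|/2$, provided $\theta$ is small.

Write $B'=bz_0+B''$, where $b^*B''=0$. The entries of $z_0$ have modulus at most $2$. The last trace in \eqref{schur} equals
\[|b|^2(z_0-z)E(z_0-z)^*+3\tr(B''B''^*)-\tr(B''M'B''^*).\]
Since $E>0$, maximality forces $z=z_0$, and then $M'$ is a maximizer for $B''$. Change the last $r-1$ basis vectors according to the inductive hypothesis for $B''$. This gives (1), and it gives (2) for $i\geq2$. For $i=1$, (2) follows from $|b|\geq\|B\|/2$.
\end{proof}

Let $k$ be the rank of $B$ over $\bbK$. By (2), the first $k$ columns are independent, and the Gram--Schmidt process gives
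\begin{equation}\label{QR}
B=FDR.
\end{equation}
Here $F\in\bbK^{n\times k}$ has orthonormal columns and $D=\diag(d_1,\ldots,d_k)$ with $0<d_{i+1}\leq2d_i$. The matrix $R\in\bbK^{k\times r}$ is upper triangular, with unit diagonal and entries of modulus at most $2$.

Now assume one of the hypotheses of Theorem \ref{main}.
\begin{itemize}
\item In case (a) let $\bbK=\bbC$, $n=r-1$ and $\omega_0(w,w')=\im(w^*w')$. Choose a bracket form of rank $2\rho$, where $\rho=\rho(\bbM)$. By the normal form of skew forms, we may identify $W_1$ with $\bbC^\rho\times\bbR^{m-2\rho}\subset\bbC^n$ so that this form is the restriction of $\omega_0$. Let $\Gamma$ be the group of real linear maps of $\bbC^n$ which preserve $\omega_0$.
\item In cases (b) and (c) let $\bbK=\bbR$, $n=m$, $W_1=\bbR^n$ and $\Gamma=GL(n,\bbR)$.
\end{itemize}
For $S\in\Gamma$ with $|S|,|S^{-1}|<2$, and Hermitian $P\in\bbK^{r\times r}$ with $|P|<\eps\theta_r$, define
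\[\Phi_{S,P}(A)=\max_{M\in\mathcal M}\tr\big((SA)(M+P)(SA)^*\big).\]
Here $SA$ is the matrix of the composition $S\circ A$. Below, the constants $C$ and those implicit in $O(\eps)$ do not depend on $\eps$.

\begin{lemma}\label{isadmissible}
If $\eps$ is small enough, there is $L$ such that all $\Phi_{S,P}$ are $L$-admissible.
\end{lemma}

\begin{proof}
The functions are uniformly Lipschitz on $\cA$. Fix $A\in\cA$. Let $B=SA$, let $M$ be a maximizer for $B$, and put $H=M+P$. In the basis from Lemma \ref{pivot}, $\hat H=\Theta^{-1/2}H\Theta^{-1/2}$ satisfies $|\hat H-I|\leq2\eps$. We have
\[\Phi_{S,P}(A+\Delta)-\Phi_{S,P}(A)\geq\ell_0(\Delta)+q_0(\Delta),\]
where $\ell_0(\Delta)=2\re\tr(BH(S\Delta)^*)$ and $q_0(\Delta)=\tr((S\Delta)H(S\Delta)^*)$. Note that
\[\ell_0(w\otimes\nu)=2\re\big((Sw)^*BH\nu\big),\qquad |\Delta X|\leq C|\Theta^{-1/2}X|\,q_0(\Delta)^{1/2}.\]
It suffices to find $\nu,X,Y\in\bbR^r$ and a bracket form $\omega$ such that
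\begin{equation}\label{goal}
\begin{gathered}
\langle\nu,Y\rangle=1,\qquad\langle\nu,X\rangle=0,\qquad|\omega||\Theta^{-1/2}X||\Theta^{-1/2}Y|\leq C\eps,\\
\ell_0(w\otimes\nu)=\omega(w,AX)\quad\mbox{for all }w\in W_1.
\end{gathered}
\end{equation}
Indeed, we then put $\Lambda(\Delta)=\omega(\Delta Y,\Delta X)$, $q=q_0-\Lambda$ and
\[\ell(\Delta)=\ell_0(\Delta)-\omega(\Delta Y,AX)-\omega(AY,\Delta X).\]
These satisfy $\ell(w\otimes\nu)=0$, $|\Lambda|\leq C\eps q_0$ and
\[\ell(\Delta)+\Lambda(A+\Delta)-\Lambda(A)+q(\Delta)=\ell_0(\Delta)+q_0(\Delta).\]
So Definition \ref{admissible} holds with $\nu/|\nu|$, for small $\eps$ and with $L$ depending on $\Theta$.

\emph{Case (a).} The rank $k$ of $B$ is less than $r$. By back substitution in \eqref{QR}, the kernel of $B$ contains a vector of norm at most $C$ whose entry $k+1$ is $1$ and whose later entries vanish. Multiplying by $\theta_{k+1}^{1/2}$ gives $\zeta\in\bbC^r$ with $B\zeta=0$ and $\Theta^{-1/2}\zeta=e+O(\eps)$, where $e$ is the $(k+1)$st basis vector. For $|\phi|\leq\pi/4$, the equation
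\[\hat H\hat\nu+i\hat X=\exp(i\phi)\Theta^{-1/2}\zeta\]
has a unique real solution $(\hat\nu,\hat X)$. It depends continuously on $\phi$ and satisfies
\[\hat\nu=(\cos\phi)e+O(\eps),\qquad\hat X=(\sin\phi)e+O(\eps).\]
So $\langle\hat\nu,\hat X\rangle$ vanishes for some $\phi$, and for this $\phi$ we have $\hat X=O(\eps)$. Put
\[\nu=\Theta^{-1/2}\hat\nu,\qquad X=\Theta^{1/2}\hat X,\qquad Y=\Theta^{1/2}\hat\nu/|\hat\nu|^2.\]
Then $H\nu+iX$ is a multiple of $\zeta$, so $BH\nu=-iBX$. Hence
\[\ell_0(w\otimes\nu)=2\omega_0(Sw,SAX)=2\omega_0(w,AX).\]
This is \eqref{goal} with $\omega=2\omega_0$.

\emph{Case (b).} There is $\zeta\neq0$ with $B\zeta=0$. Take $\nu=H^{-1}\zeta$, $Y=\nu/|\nu|^2$, $X=0$ and $\omega=0$.

\emph{Case (c).} If $A$ is not injective, argue as in case (b). Otherwise let $\mu_1\geq\mu_2$ be the two largest singular values of $BH^{1/2}$, with orthonormal right singular vectors $g_1,g_2$. They are comparable to those of $B\Theta^{1/2}$. The first column of the latter matrix has norm $d_1$, and the others have norm at most $2\eps d_1$. Hence $\mu_2\leq C\eps\mu_1$. Put
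\[X=H^{1/2}g_1,\qquad Y=H^{1/2}g_2,\qquad\nu=H^{-1/2}g_2.\]
The functional $w\mapsto\ell_0(w\otimes\nu)=2\langle Sw,BH^{1/2}g_2\rangle$ has norm at most $4\mu_2$. It vanishes at $AX$, and $|AX|\geq\mu_1/2$. Since $\iota(\bbM)=1$, compactness gives $|[w,w']|\geq C^{-1}|w||w'|$ whenever $w\perp w'$. So the functional equals $\omega(\cdot,AX)$ for a bracket form with $|\omega|\leq C\mu_2/\mu_1\leq C\eps$.
\end{proof}

Adding linear functionals, as in \cite{Pre90}, would destroy the relation between $\ell_0$ and the kernel of $B$. The parameters $S$ and $P$ preserve it, and they are enough to separate.

\begin{lemma}\label{isseparating}
If $\eps$ is small enough, the family $\{\Phi_{S,P}\}$ is separating.
\end{lemma}

\begin{proof}
Let $K\subset\cA\times\bbR$ be compact and nonempty. The function
\[h(S,P)=\max_{(A,t)\in K}\big(\Phi_{S,P}(A)-t\big)\]
is locally Lipschitz on the manifold of parameters, so it is differentiable on a dense set. Fix a point $(S,P)$ of differentiability. We show that there are at most $2^r$ maximum points.

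Let $(A,t)$ be a maximum point, let $B=SA$ and let $M$ be a maximizer for $B$. The smooth function
\[(S',P')\mapsto\tr\big((S'A)(M+P')(S'A)^*\big)-t\]
touches $h$ from below at $(S,P)$, so it has the same derivative there. Differentiating in $P'$ shows that $B^*B$ is the same for all maximum points. We may therefore use the same $M$, and the same $H=M+P$, for all of them.

If $T\in\bbK^{n\times n}$ is symmetric, the map $w\mapsto T\bar w$ belongs to the Lie algebra of $\Gamma$. The derivative in the corresponding direction is
\[2\re\tr(T\bar BHB^*)=2\re\tr(T\bar\Sigma),\qquad\mbox{where }\Sigma=B(\re H)B^{\mathsf T}.\]
So the symmetric matrix $\Sigma$ is also the same for all maximum points.

Use \eqref{QR} for one of them, and let $\Theta_k$ be the upper left $k\times k$ block of $\Theta$. We have $R\Theta^{1/2}=\Theta_k^{1/2}((I,0)+O(\eps))$. Hence
\[\Sigma=FD'(I+O(\eps))D'F^{\mathsf T},\]
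where $D'=D\Theta_k^{1/2}$ has diagonal entries with $0<d'_{i+1}\leq2\eps d'_i$. The product of the $i$ largest singular values of $D'(I+O(\eps))D'$ is the norm of its $i$th exterior power. This norm is $(1+O(\eps))(d'_1\cdots d'_i)^2$: the upper bound follows from submultiplicativity, and the lower bound from the leading minor. So $\Sigma$ has rank $k$, and its positive singular values $\mu_i=(1+O(\eps))(d'_i)^2$ are distinct.

By the Takagi factorization \cite{HJ13}, or the spectral theorem if $\bbK=\bbR$, we can write $\Sigma=\sum_{i\leq k}\mu_if_if_i^{\mathsf T}$ with orthonormal $f_i$. These vectors span the range of $B$. Let $B'$ come from another maximum point. Since $B'^*B'=B^*B$, we have $B'=UB$ with $U$ unitary, and then $U\Sigma U^{\mathsf T}=\Sigma$. It follows that $U$ commutes with $\Sigma\Sigma^*=\sum\mu_i^2f_if_i^*$. So each $f_i$ is an eigenvector of $U$, and $U\Sigma U^{\mathsf T}=\Sigma$ forces $Uf_i=\pm f_i$. This leaves at most $2^k$ possibilities for $B'$, and $B'$ determines the maximum point.
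\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{isadmissible} and \ref{isseparating} give a separating family of $L$-admissible functions. Apply Proposition \ref{criterion} and Lemma \ref{null}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{selfmaps}]
If $\bbM=\bbG$ is non-abelian, then $m=r$ and $\rho(\bbM)\geq1$. So Theorem \ref{main}(a) applies.
\end{proof}

\section{Sharpness of the threshold}\label{converse}

This section is not used in the proofs of Theorems \ref{selfmaps} and \ref{main}. It rests on the following form of the result of \cite{DMMPR25}.

\begin{theorem}[\cite{DMMPR25}]\label{DMMPR}
Let $T_1,\ldots,T_r$ be finite $V_1$-valued measures on $\bbG$, regarded as horizontal vector fields, whose divergences are finite measures. Let $\mu$ be a finite measure such that the densities $dT_i/d\mu$ span $V_1$ at $\mu$-almost every point. Then $\mu$ is absolutely continuous with respect to Haar measure.
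\end{theorem}

To obtain this from the two main theorems of \cite{DMMPR25}, note that by \cite{Smi94} each $T_i$ is locally a superposition, without cancellation, of rectifiable curves. These curves are necessarily horizontal. So the decomposability bundle of $\mu$ contains each $dT_i/d\mu$ and equals $\bbG$. By \cite[Theorem 1.2]{DMMPR25} every Lipschitz function is then differentiable $\mu$-almost everywhere, and \cite[Theorem 1.1]{DMMPR25} applies.

Let $\mathcal S$ be the set of $g\in C_c^\infty(\bbG;V_1)$ with $\max|Dg|<1$.

\begin{lemma}\label{move}
Let $g\in\mathcal S$ and let $F$ be a nonempty compact null set. Suppose $|Dg-A|\leq1/10$ on $F$, where $|A|\leq1$. Then for every $\eps>0$ there is $g'\in\mathcal S$ with $\|g'-g\|_\infty<\eps$ and $|Dg'-Dg|\geq1/(2r)$ on $F$.
\end{lemma}

\begin{proof}
Write $A=UH$ with $U$ orthogonal and $0\leq H\leq I$. Put $\langle B,B'\rangle=\tr(B^{\mathsf T}B')$ and let $|\cdot|_*$ be the norm dual to the operator norm. In $C_0(\bbG;V_1)\times C_0(\bbG;\mathrm{End}\,V_1)\times C(F)$ consider the open convex set
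\[\{(h,B,t)\colon\|h\|_\infty<\eps,\ \|Dg+B\|_\infty<1,\ \max\nolimits_Ft<-1/2\}.\]
It suffices to show that it meets the subspace $\{(h,Dh,\langle U,Dh\rangle|_F)\colon h\in C_c^\infty\}$, since then $g'=g+h$ works.

Suppose it does not. By the Hahn--Banach theorem, a nonzero triple of measures $(\sigma,T,\mu)$ annihilates the subspace and is negative on the convex set. Then $\mu\geq0$ and
\[\eps\|\sigma\|+\int\big(|dT|_*-\langle Dg,dT\rangle\big)\leq\mu(F)/2.\]
In particular $\mu\neq0$, and $\tau=dT/d\mu$ satisfies
\begin{equation}\label{dual}
\int\big(|\tau|_*-\langle Dg,\tau\rangle\big)d\mu\leq\mu(F)/2.
\end{equation}
The rows of $T+U\mu$ have divergences given by $\sigma$, and $\mu$ is singular. By Theorem \ref{DMMPR}, $\tau+U$ is not invertible at $\mu$-almost every point. At such a point choose a unit vector $\nu$ with $\tau\nu=-U\nu$.

Let $\pi$ be the orthogonal projection onto $\nu^\perp$. Put $A_0=(Dg)\pi$ and $R=I-A_0A_0^{\mathsf T}\geq0$. Since $|\pi H\nu|=|\pi(H-I/2)\nu|\leq1/2$, we have $|A_0^{\mathsf T}U\nu|\leq3/5$. So $s=\langle RU\nu,U\nu\rangle^{1/2}\geq4/5$. The vector $w=-RU\nu/s$ satisfies $ww^{\mathsf T}\leq R$, so $B=A_0+w\otimes\nu$ has norm at most $1$. Therefore
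\[|\tau|_*-\langle Dg,\tau\rangle\geq\langle B-Dg,\tau\rangle=\langle(Dg)\nu-w,U\nu\rangle\geq-\tfrac1{10}+\tfrac45.\]
This contradicts \eqref{dual}.
\end{proof}

\begin{proposition}\label{sharp}
Suppose $\iota(\bbM)\geq r$ and $N\subset\bbG$ is a compact null set. Then some Lipschitz map $f\colon\bbG\to\bbM$ is Pansu differentiable at no point of $N$.
\end{proposition}

\begin{proof}
Since $\bbM$ contains $\bbR^r$ as a horizontal subgroup, it suffices to construct a map into $V_1$. Given $g\in\mathcal S$, cover $N$ by finitely many compact sets $N_i\subset N$ on which $|Dg-A_i|\leq1/20$, where $|A_i|\leq1$. For each $i$ in turn, apply Lemma \ref{move} to the current function $g'$ and the set $\{x\in N_i\colon|Dg'(x)-A_i|\leq1/10\}$, unless this set is empty. Call this procedure a round. At every $x\in N$, two functions of the round have derivatives which differ by at least $1/(20r)$.

Start from $g=0$, perform infinitely many rounds, and list the resulting functions as $g_1,g_2,\ldots$. Once $g_n$ is defined, choose $0<t_n<1/n$ such that
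\[|g_n(x\exp(t_nX))-g_n(x)-t_nXg_n(x)|\leq t_n/n\qquad\mbox{for }x\in N,\ |X|=1.\]
Make all later changes add up to at most $t_n/n$ in the uniform norm. The limit is $1$-Lipschitz. If it were differentiable at $x\in N$, then $Dg_n(x)$ would converge, which it does not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
By Proposition \ref{sharp}, the condition $\iota(\bbM)<r$ is necessary. Assume it holds. Under (1), either $m<r$ or $\bbM$ is non-abelian, so Theorem \ref{main}(a) applies. It also applies under (4). If $\bbG$ is abelian, the image of $V_1$ under a homomorphism is abelian, so (b) applies. If $r=2$, or if $\bbM$ is free of step at least two, then $\iota(\bbM)=1$ and (c) applies. Free groups of step one are covered by (4).
\end{proof}

\end{document}
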